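\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
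\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Obstructed Calabi-Yau categories]{Obstructed Calabi-Yau categories of dimension four in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Bogomolov, Tian and Todorov, the Kuranishi space of a compact Calabi-Yau manifold is smooth. Iwanari \cite{Iw} proved a categorical form of this theorem, announced in \cite{KKP}: in characteristic zero, the Hochschild dg Lie algebra of a smooth proper Calabi-Yau category is quasi-abelian. His proof rests on Hodge-de Rham degeneration, which is itself proved by reduction modulo large primes. One may therefore hope that unobstructedness survives in characteristic $p$ once $p$ is large compared with the dimension, or at least with the dimension and the size of Hochschild homology. We show that this fails from dimension four on, by constructing Calabi-Yau categories whose deformation rings can be computed exactly.

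Let $k$ be an algebraically closed field of characteristic $p>0$, and put $W=W(k)$. For an elliptic curve $E$ over $k$ and a subring $O\subset\End(E)$, let $R_{E,O}$ be the quotient of $W[[x]]$ which classifies the deformations of $E$ to which all elements of $O$ lift.

\begin{Theorem}\label{main}
For every pair $(E,O)$ and every $d\ge4$ there is a $k$-linear smooth proper Calabi-Yau stable $\infty$-category $\C$ of dimension $d$ whose miniversal deformation ring over $W$ is
\[
R_{E,O}[[x_1,\dots,x_N]],\qquad N=276(d-1)+1.
\]
It satisfies $HH^{<0}(\C)=0$, $HH^0(\C)=k$ and $\dim HH_*(\C)\le142\cdot4^{d-1}$.
\end{Theorem}

\begin{Corollary}\label{cor}
For every prime $p$ and every $\nu\ge1$, each of the following is the deformation ring of a smooth proper Calabi-Yau category of dimension four, whose Hochschild homology has dimension bounded independently of $p$ and $\nu$.
\begin{enumerate}
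\item $(W/p^\nu)[[x_1,\dots,x_{829}]]$. The category lifts modulo $p^\nu$, but to no noetherian local ring with residue field $k$ in which $p^\nu\neq0$.
\item $\bigl(W[q]/(q^{p^\nu}-1)\bigr)[[x_1,\dots,x_{829}]]$. The category lifts formally to $W$, but its deformations in characteristic $p$ are obstructed. For $p\ge5$ its Hodge-de Rham spectral sequence degenerates.
\end{enumerate}
\end{Corollary}

Let us place this among earlier results, which concern varieties and algebraic spaces. Hirokado \cite{Hi} and Schr\"oer \cite{Schr} found non-liftable Calabi-Yau threefolds in characteristics $2$ and $3$, and Ekedahl \cite{Ek} computed their deformation rings. Cynk and van Straten \cite{CvS} found non-liftable algebraic spaces for various primes up to $9001$; see also \cite{BCCO}. The examples of Achinger-Zdanowicz \cite{AZ} and R\"ossler-Schr\"oer \cite{RS} exist for infinitely many $p$, but their dimension grows with $p$. We know of no published examples, of varieties or of categories, in a fixed dimension and for infinitely many $p$. In the positive direction, Brantner and Taelman \cite{BT} prove unobstructedness for varieties with degenerate Hodge-de Rham spectral sequence and torsion-free crystalline cohomology. They point out that they have no example showing the second hypothesis to be necessary. By Corollary~\ref{cor}(2), degeneration alone is insufficient for categories, however large $p$ is.

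The theorem has limits. Our categories have $HH^1\ne0$, they are not obtained as derived categories of varieties, and the method does not reach dimension two or three.

Section~\ref{pre} fixes conventions. Sections~\ref{pants} and~\ref{comparison} contain the two main steps, and Section~\ref{proof} completes the proof. The category $\C$ is a Fukaya category of a closed hyperbolic surface with coefficients in $\Perf(E^{d-1})$, defined without Floer theory. We glue it from pairs of pants, as Pascaleff and Sibilla \cite{PS} do for constant coefficients. The pieces are topological Fukaya categories \cite{DK}, \cite{HKK}, with coefficients as in \cite{Ch}, \cite{Mam}. With constant coefficients the result is only periodically graded. We obtain a $\ZZ$-grading from a local system whose Maslov class cancels the Euler class of the surface. Related cancellations occur in symplectic geometry \cite{FP}, \cite{Wu}. We then prove that deforming $\C$ is the same as deforming this local system, and we place the endomorphisms of $E$ in its monodromy. The idea of obstructing deformations through a group action goes back to Serre \cite{Se}.

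\section{Preliminaries}\label{pre}

\subsection{Linear categories}
A \emph{category} over a connective commutative ring spectrum $R$ means a small idempotent-complete $R$-linear stable $\infty$-category \cite{HA}. Colimits and quotients are taken among such categories. We use the following notation.

\begin{itemize}
\item $\A(X,Y)$: the mapping complex. $\Nat(F,G)$ and $\End(F)$: complexes of natural transformations.
\item $\HH^\bullet(\A)=\End(\id_\A)$ and $\HH_\bullet(\A)$: the Hochschild complexes, with (co)homology $HH^*(\A)$ and $HH_*(\A)$.
\item $\A/\Phi$, for an autoequivalence $\Phi$: the orbit category. It is universal for a functor $q:\A\to\A/\Phi$ with an equivalence $q\simeq q\Phi$, and $(\A/\Phi)(qX,qY)=\bigoplus_{j\in\ZZ}\A(\Phi^jX,Y)$.
\end{itemize}

We call $L:\PP\to\E$ a \emph{quotient functor} if it identifies $\E$ with a quotient of $\PP$. Equivalently, $\Ind(L)$ has a fully faithful right adjoint and its kernel is generated by objects of $\PP$. In this case $Y\oplus Y[1]$ lies in the essential image of $L$ for every $Y\in\E$ \cite{Ne}.

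\begin{Lemma}\label{zariski}
Let $L:\PP\to\E$ and $L':\PP'\to\E$ be quotient functors, and put $\C=\PP\times_\E\PP'$. Then
\[
\Ind(\C)=\Ind(\PP)\times_{\Ind(\E)}\Ind(\PP'),
\]
and both projections of $\C$ are quotient functors. The formation of $\C$ commutes with base change. The square induces cartesian squares on $\HH_\bullet$ and on $\HH^\bullet$.
\end{Lemma}

\begin{proof}
Objects of $\C$ are compact in the right-hand side. The projection to $\Ind(\PP')$ has a fully faithful right adjoint, and its kernel is that of $\Ind(L)$. Every $X'\oplus X'[1]$ with $X'\in\PP'$ lifts to $\C$. These lifts and the objects $(Z,0)$ with $LZ=0$ therefore generate. This proves the first sentence.

Base change of presentable categories is the passage to module objects, so it preserves limits. The assertion on $\HH_\bullet$ is Keller's localization theorem \cite{Ke}. The one on $\HH^\bullet$ holds because $\End(F)$ is the Hochschild cochain complex of the target for every quotient functor $F$.
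\end{proof}

\subsection{Calabi-Yau structures}
Let $\A$ be smooth over $k$, and let $\A^!$ be the dual of its diagonal bimodule. A class in $HH_d(\A)$ is \emph{nondegenerate} if the corresponding map $\A^!\to\A[-d]$ is an equivalence. A Calabi-Yau structure of dimension $d$ is a lift of such a class to negative cyclic homology. The lift exists uniquely if $HH_j(\A)=0$ for $j>d$.

We use two results of Brav and Dyckerhoff \cite[Theorem 1.1, Sections 5 and 7.2]{BD}. First, the functor $\Perf(k)^3\to\Fun(\Delta^1,\Perf(k))$ given by the three indecomposable objects has a relative Calabi-Yau structure of dimension one. Second, suppose that two functors out of the same category have relative Calabi-Yau structures of dimension $d$ with opposite boundary classes. Then their pushout is Calabi-Yau of dimension $d$, and its class is obtained by gluing the two relative classes.

\subsection{Deformations}\label{defs}
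An \emph{Artin ring} means an ordinary Artinian local $W$-algebra with residue field $k$. A \emph{test ring} is an Artin ring or one of the rings $S_j=k\oplus k[j]$ with $j\ge1$. For a smooth proper category $\A$ over $k$ and a test ring $R$, let $\Def_\A(R)$ be the space of categories $\tilde\A$ over $R$ with an equivalence $\tilde\A\otimes_Rk\simeq\A$. The miniversal deformation ring is the hull \cite{Schl} of $\pi_0\Def_\A$ on Artin rings.

Every such $\tilde\A$ is smooth and proper. Indeed, $R$ is a finite extension of shifts of $k$, so a module is compact as soon as its reduction to $k$ is.

A \emph{monomorphism} of spaces is an inclusion of connected components. The following is standard; compare \cite[16.6]{SAG}.

\begin{Lemma}\label{patch}
\begin{enumerate}
\item For a pullback of test rings along maps which are surjective on $\pi_0$, the map from $\Def_\A$ of the pullback to the pullback of the spaces $\Def_\A$ is a monomorphism.
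\item There is a monomorphism $\Def_\A(S_j)\to\Omega^2\Def_\A(S_{j+2})=\Omega^\infty(\HH^\bullet(\A)[j+2])$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Functors $\tilde\A_1\to\tilde\A_2$ between smooth proper categories over $R$ are the same as functors $\tilde\A_1\otimes_R\tilde\A_2^{op}\to\Perf(R)$. Since $\Perf$ preserves these pullbacks \cite[16.2]{SAG}, so do spaces of equivalences. This is (1). For (2), apply (1) twice to $S_j=k\times_{S_{j+1}}k$. The double loop space consists of the automorphisms of the identity functor of $\A\otimes S_{j+2}$ which are trivialized over $k$.
\end{proof}

A \emph{small extension} is a surjection $R\to R_0$ of Artin rings with kernel of length one. It is a pullback $R=R_0\times_{S_1}k$ \cite[7.4.1]{HA}. For $\A_0\in\Def_\A(R_0)$, let $V(\A_0)$ be the space of paths in $\Def_\A(S_1)$ from the image of $\A_0$ to the base point. By Lemma~\ref{patch}, the lifts of $\A_0$ to $R$ form a union of components of $V(\A_0)$. The space $V(\A_0)$ is nonempty exactly when the obstruction class in $HH^3(\A)$ vanishes. It is then a torsor under $\Omega^\infty(\HH^\bullet(\A)[2])$.

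\section{Pairs of pants and the glued category}\label{pants}

This section leads to Proposition~\ref{CY}, which builds a smooth proper Calabi-Yau category from three autoequivalences of finite order whose product is $[2]$.

\subsection{}
Let $\DD$ be a smooth proper category over $R$, and put $\T=\Fun(\Delta^1,\DD)$. Define $e_i:\DD\to\T$ for $i\in\ZZ$ by
\[
e_0X=(0\to X),\quad e_1X=(X=X),\quad e_2X=(X\to0),\quad e_{i+3}=e_i[1].
\]
There are cofiber sequences $e_i\to e_{i+1}\to e_{i+2}$, and
\begin{equation}\label{triangle}
\T(e_iX,e_iY)=\T(e_iX,e_{i+1}Y)=\DD(X,Y),\qquad \T(e_{i+1}X,e_iY)=0.
\end{equation}

\begin{Construction}
A \emph{triple} on $\DD$ consists of autoequivalences $\Phi_0,\Phi_1,\Phi_2$ and an equivalence $\Phi_0\Phi_1\Phi_2\simeq[2]$. Put $\Phi_{i+3}=\Phi_i$, $g_0=\id$ and $g_{i+1}=g_i\Phi_i$. Let $\T'$ be a second copy of $\T$, and put $e'_i=e_{-i}g_i:\DD\to\T'$. Then $e'_{i+3}\simeq e'_i[1]$. We define
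\[
\PP=\T\sqcup_{\DD^3}\T'
\]
using $(e_0,e_1,e_2)$ and $(e'_0,e'_1,e'_2)$. Let $f_i:\DD\to\PP$ be the common image of $e_i$ and $e'_i$. The categories $\T$ and $\T'$ give natural maps
\[
a:f_i\to f_{i+1},\qquad b:f_{i+1}\to f_i\Phi_i,
\]
respectively, with $aa\simeq0$ and $bb\simeq0$. We write
\[
x_i=ba:f_i\to f_i\Phi_i,\qquad y_i=ab:f_i\to f_i\Phi_{i-1}.
\]
\end{Construction}

\begin{Lemma}\label{words}
The alternating words in $a$ and $b$ give natural equivalences
\begin{align*}
\PP(f_iX,f_iY)&\simeq\DD(X,Y)\oplus\bigoplus_{j\ge1}\DD(\Phi_i^jX,Y)\oplus\bigoplus_{j\ge1}\DD(\Phi_{i-1}^jX,Y),\\
\PP(f_iX,f_{i+1}Y)&\simeq\bigoplus_{j\ge0}\DD(\Phi_i^jX,Y),\qquad
\PP(f_{i+1}X,f_iY)\simeq\bigoplus_{j\ge1}\DD(\Phi_i^jX,Y).
\end{align*}
\end{Lemma}

\begin{proof}
The categories $\Ind(\T)$ and $\Ind(\T')$ consist of modules over colimit-preserving monads $A$ and $B$ on $\Ind(\DD^3)$. Their pullback along the forgetful functors is $\Ind(\PP)$, so the monad of $\PP$ is the free product $A*B$. Let $\bar A,\bar B$ be the cofibers of the units.

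Filter $A$ and $B$ by their units. Passing to the associated graded commutes with free products, and turns $A$ and $B$ into the trivial square-zero extensions by $\bar A$ and $\bar B$. This gives the usual word-length filtration of $A*B$, whose graded pieces are the alternating products of $\bar A$ and $\bar B$. By \eqref{triangle}, $\bar A$ is spanned by the three maps $a$, and $\bar B$ by the three maps $b$. The actual composites of these maps split the filtration.
\end{proof}

Let $L_i:\PP\to\E_i$ be the quotient by $f_{i+2}(\DD)$. It depends only on $i$ modulo $3$. In $\T$, the quotient by $e_{i+2}(\DD)$ is $\DD$, and $e_i\to e_{i+1}$ becomes invertible. The analogous statement holds in $\T'$. Since quotients commute with pushouts,
\[
\E_i\simeq\DD\sqcup_{\DD^2}\DD\simeq\DD/\Phi_i,
\]
with universal functor $q_i=L_if_i$ and universal equivalence $x_i$. For $M\in\Ind(\PP)$ we have
\begin{equation}\label{telescope}
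\Hom(q_iX,L_iM)\simeq\colim_j\Hom(f_i\Phi_i^{-j}X,M),
\end{equation}
where the transition maps are given by $x_i$. Indeed, both sides preserve colimits in $M$, and for $M=f_lY$ the formula follows from Lemma~\ref{words} and $aa\simeq bb\simeq0$. In the same way, the right adjoint of $L_i$ sends $q_iX$ to $\colim_jf_i\Phi_i^jX$.

\begin{Lemma}\label{quotient}
Suppose that $\Phi_i^m\simeq\id$ for some $m\ge1$ and all $i$. Then
\[
L=(L_0,L_1,L_2):\PP\to\E:=\E_0\times\E_1\times\E_2
\]
is a quotient functor. Its kernel is generated by the cones $Z_i(X)$ of the maps $x_i^m+y_i^m:f_iX\to f_iX$.
\end{Lemma}

\begin{proof}
The right adjoint of $L_j$ identifies $\Ind(\E_j)$ with the right orthogonal of $f_{j+2}(\DD)$. If $j\not\equiv i$, an object $M$ of this orthogonal is right orthogonal to $f_i(\DD)$ or to $f_{i+1}(\DD)$. As $x_i$ factors through $f_{i+1}$, formula \eqref{telescope} gives $L_iM=0$. Hence the right adjoint of $\Ind(L)$ is fully faithful.

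The functor $L_i$ inverts $x_i$ and kills $y_i$. The functor $L_{i-1}$ inverts $y_i$ and kills $x_i$. The functor $L_{i+1}$ kills $f_i$. Thus $LZ_i(X)=0$.

Now let $M\in\Ind(\PP)$ satisfy $LM=0$. By \eqref{telescope} for $i$ and $i-1$, both $x_i^m$ and $y_i^m$ act locally nilpotently on the cohomology of $\Hom(f_iX,M)$. Their products in either order vanish, so their sum is locally nilpotent. If $M$ is right orthogonal to all $Z_i(X)$, this sum is also invertible. Then $\Hom(f_iX,M)=0$ for all $i$ and $X$, so $M=0$.
\end{proof}

\begin{Construction}\label{glue}
A \emph{gluing datum} $\LL$ consists of triples $(\DD,\Phi_i)$ and $(\DD',\Phi'_i)$, equivalences $r_i:\DD\to\DD'$, and equivalences $r_i\Phi_i\simeq(\Phi'_i)^{-1}r_i$ for $i=0,1,2$. These identify $\E_i$ with $\E'_i$, taking $x_i$ to the inverse of $x_i'$. We put
\[
\C(\LL)=\PP\times_\E\PP'.
\]
If all $\Phi_i$ and $\Phi'_i$ have finite order, then Lemma~\ref{zariski} applies by Lemma~\ref{quotient}. In particular $\C(\LL)$ commutes with base change.
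\end{Construction}

\subsection{}\label{double}
We now work over $k$, under the following assumptions.

\begin{itemize}
\item $\D$ is smooth and proper, $\theta\in HH_n(\D)$ is nondegenerate, $HH^{<0}(\D)=0$ and $HH^0(\D)=k$.
\item $(\Phi_0,\Phi_1,\Phi_2)$ is a triple on $\DD=\D^m$. Each $\Phi_i$ permutes the $m$ factors transitively, satisfies $\Phi_i^m\simeq\id$, and preserves $\Theta=(\theta,\dots,\theta)$.
\end{itemize}

For each $i$ we can write $\DD=\prod_{j\in\ZZ/m}\Phi_i^j\D$ so that $\Phi_i$ becomes the permutation $j\mapsto j+1$. Let $r_i$ be the permutation $j\mapsto-j$. With $(\DD',\Phi'_i)=(\DD,\Phi_i)$ we obtain a gluing datum $\LL$, which we call the \emph{double}. Here
\[
\E_i\simeq\D\otimes\Perf(k[t^{\pm1}]),\qquad t=x_i^m,
\]
and $r_i$ induces the substitution $t\mapsto t^{-1}$. Put $\C=\C(\LL)$.

\begin{Proposition}\label{CY}
The category $\C$ is smooth and proper, and $HH_{n+1}(\C)$ contains a nondegenerate class.
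\end{Proposition}

\begin{proof}
\emph{Properness.} Let $X,Y$ be objects of single factors of $\DD$. Using $a$ and a power of $x_j$, identify $L_jf_iX$ with $X_j\otimes k[t^{\pm1}]$, where $X_j\in\D$ may be zero. Do the same for $f_lY$. Put $H=\bigoplus_jH^*\D(X_j,Y_j)$, a finite-dimensional space. By Lemma~\ref{words}, $L$ embeds $H^*\PP(f_iX,f_lY)$ in $H[t^{\pm1}]$ as a subspace commensurable with $H[t]$.

The gluing fixes $X_j\otimes k[t^{\pm1}]$, so the two copies of $f_iX$ define an object $F_iX$ of $\C$. The $F_iX$ and the $(Z_i(X),0)$ generate $\C$, by Lemmas~\ref{zariski} and~\ref{quotient}. The complex $\C(F_iX,F_lY)$ is the fiber of
\[
\PP(f_iX,f_lY)\oplus\PP'(f_iX,f_lY)\to\E(Lf_iX,Lf_lY).
\]
The two summands embed on cohomology as subspaces commensurable with $H[t]$ and $H[t^{-1}]$. So the fiber is perfect. Mapping complexes to or from $(Z_i(X),0)$ are computed in $\PP$. They are perfect because $x_i^m+y_i^m$ acts as multiplication by $t$, with finite-dimensional cokernel.

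\emph{Smoothness.} Smooth proper categories are of finite type, so the pushout $\PP$ is of finite type and hence smooth \cite{TV}. Apply Lemma~\ref{zariski} to $\C$ and to $\C^{op}$. It shows that a $\C$-bimodule is perfect, or zero, once its four extensions to bimodules over $(\PP,\PP)$, $(\PP,\PP')$, $(\PP',\PP)$ and $(\PP',\PP')$ are. The diagonal extends to the diagonals of $\PP$ and $\PP'$, and to $\E=\bigoplus\E_i$ in the mixed cases.

The functor $f_i|_\D$ with its endomorphism $x_i^m$ defines $h:\D\otimes\Perf(k[t])\to\PP$. Likewise we have $h':\D\otimes\Perf(k[s])\to\PP'$, with $s=t^{-1}$ in $\E_i$. By \eqref{telescope} and the formula following it, the $(\PP,\PP')$-bimodule $\E_i$ is the extension along $(h,h')$ of
\begin{equation}\label{hyperbola}
\D\otimes k[t,s]/(ts-1).
\end{equation}
This bimodule is perfect. The other mixed case is symmetric.

\emph{The class.} Tensor the first result of Brav and Dyckerhoff with $(\DD,\Theta)$. We obtain a relative Calabi-Yau structure on $\DD^3\to\T$ with boundary class $(\Theta,-\Theta,\Theta)$. The same holds for $\DD^3\to\T'$, since $e'_1=e_2[-1]g_1$, $e'_2=e_1[-1]g_2$, and the $g_i$ preserve $\Theta$. Changing the sign of the second structure and gluing gives a nondegenerate class $\theta_\PP\in HH_{n+1}(\PP)$.

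This class comes from the pushout of Hochschild complexes. Its image in $HH_{n+1}(\E_i)$ therefore comes from $\HH_\bullet(\DD)_{h\ZZ}=\HH_\bullet(\D)\otimes C_\bullet(S^1)$, and is a scalar multiple of $\theta\,dt/t$. The gluing changes its sign. By Lemma~\ref{zariski}, the pair $(\theta_\PP,-\theta_\PP)$ lifts to $HH_{n+1}(\C)$.

Let $K$ be the cone of the resulting map $\C^!\to\C[-n-1]$. Its two unmixed extensions vanish, and so its extension to $(\E,\E)$ vanishes. The dual of \eqref{hyperbola} is a shift of the same bimodule with the sides exchanged. Hence the mixed extensions of $\C^!$, like those of $\C$, are restrictions of $\E$-bimodules. The same is then true of $K$, so these extensions vanish too. Thus $K=0$.
\end{proof}

\section{Hochschild cochains and the comparison of deformations}\label{comparison}

We keep the assumptions of Section~\ref{double}. Our aim is Proposition~\ref{obstruction}, which says that $\LL$ and $\C$ have the same obstruction theory.

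\subsection{}
The entries of a gluing datum are indexed by the cells of a $2$-complex. It has two vertices for $\DD,\DD'$, nine edges for $\Phi_i,\Phi'_i,r_i$, and five faces. This complex is homotopy equivalent to the closed oriented surface of genus two obtained from two pairs of pants. The factors of $\DD$ and $\DD'$ define a connected covering $\Sigma$ of degree $m$. So $\Sigma$ is closed and oriented, and $\chi(\Sigma)=-2m$.

The shift commutes with all exact functors, so it acts in a canonically trivial way on $\HH^\bullet$ and on deformation spaces. Thus $\LL$ makes $\HH^\bullet(\D)$ and $\Def_\D(R)$ into stalks of local systems on $\Sigma$. The monodromy acts through autoequivalences of $\D$, which are well defined up to even shifts.

The complex $C^\bullet(\Sigma,\HH^\bullet(\D))$ is that of endomorphisms of the identity of $\LL$. Such an endomorphism induces compatible endomorphisms of the identity functors of all the categories in Section~\ref{pants}. This gives a map
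\[
\zeta:C^\bullet(\Sigma,\HH^\bullet(\D))\to\HH^\bullet(\C).
\]

\begin{Proposition}\label{cochains}
The map $\zeta$ is an equivalence. In particular, $HH^{<0}(\C)=0$ and $HH^0(\C)=k$, and $\C$ is Calabi-Yau of dimension $n+1$.
\end{Proposition}

\begin{proof}
We have $\HH^\bullet(\PP)=\End(\id_\PP)$ and $\HH^\bullet(\E_i)=\End(L_i)$. For a functor $F$ out of $\PP$, the pushout gives
\[
\End(F)=\End(F|_\T)\times_{\prod_{l=0}^2\End(Ff_l)}\End(F|_{\T'}).
\]
A functor out of $\T$ is the same as an arrow between functors out of $\DD$. Hence, for any $i$,
\begin{equation}\label{ends}
\begin{split}
\End(F|_\T)&=\End(Ff_i)\times_{\Nat(Ff_i,Ff_{i+1})}\End(Ff_{i+1}),\\
\End(F|_{\T'})&=\End(Ff_{i+1})\times_{\Nat(Ff_{i+1},Ff_i\Phi_i)}\End(Ff_i).
\end{split}
\end{equation}
Put $H_{i,j}=\Nat(\Phi_i^j,\id_\DD)$. By Lemma~\ref{words} and the smoothness of $\DD$,
\begin{gather*}
\End(f_i)=\HH^\bullet(\DD)\oplus\bigoplus_{j\ge1}(H_{i,j}\oplus H_{i-1,j}),\\
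\Nat(f_i,f_{i+1})\simeq\Nat(f_{i+1},f_i\Phi_i)\simeq\bigoplus_{j\ge0}H_{i,j}.
\end{gather*}
For $F=L_i$, each term on the right of \eqref{ends} is $\bigoplus_{j\in\ZZ}H_{i,j}$, and $\End(L_if_{i+2})=0$.

These decompositions are respected by all maps and homotopies. To see this, let $\Lambda$ be the abelian group generated by $c_0,c_1,c_2$ with the relation $c_0+c_1+c_2=0$. Repeat the construction of $\PP$ and $\E_i$ over $\Lambda$-graded complexes, composing $\Phi_i$ with the shift of grading by $c_i$. The product of the three functors is still $[2]$, and forgetting the grading commutes with colimits. We obtain a $\Lambda$-grading in which $H_{i,j}$ has weight $jc_i$.

In weight zero all the nonzero terms are $\HH^\bullet(\DD)$. For $F=\id_\PP$ their limit is the cochain complex of the graph with two vertices and three edges, which is a spine of the pair of pants. For $F=L_i$ one edge drops out, and we get the cochain complex of the $i$th boundary circle. These identifications are the maps which define $\zeta$.

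The nonzero weights of $\HH^\bullet(\PP)$ are among the $jc_i$ with $j>0$. In such a weight the map $\End(\id_\PP)\to\End(L_i)$ is an equivalence term by term. The maps to the other two $\End(L_l)$ vanish, as their weights lie in $\ZZ c_l$. So the part of $\HH^\bullet(\PP)$ of nonzero weight is identified with the sum of the parts of the $\HH^\bullet(\E_i)$ with $j>0$. The gluing reverses $j$, so $\PP'$ accounts in the same way for $j<0$. All nonzero weights therefore cancel in
\[
\HH^\bullet(\C)=\HH^\bullet(\PP)\times_{\HH^\bullet(\E)}\HH^\bullet(\PP').
\]
What remains is the Mayer-Vietoris description of the source of $\zeta$.

Finally, Proposition~\ref{CY} gives $HH_j(\C)\cong HH^{n+1-j}(\C)$, which vanishes for $j>n+1$. So the nondegenerate class lifts to negative cyclic homology.
\end{proof}

\subsection{}
Let $\Def_\LL(R)$ be the space of sections of the local system on $\Sigma$ with stalk $\Def_\D(R)$. Read cell by cell, a section consists of lifts of the factors of $\DD$ and $\DD'$, of the nine functors, and of the five equivalences. It thus gives a gluing datum $\tilde\LL$ over $R$ which reduces to $\LL$.

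For a small extension $R\to R_0$ and $\LL_0\in\Def_\LL(R_0)$, define $V(\LL_0)$ as in Section~\ref{defs}. It is the space of sections of a local system with stalk $V(\D_0)$, where $\D_0$ is the stalk of $\LL_0$.

\begin{Proposition}\label{obstruction}
The assignment $\tilde\LL\mapsto\C(\tilde\LL)$ defines a natural map $\Def_\LL\to\Def_\C$. For every small extension $R\to R_0$ and every $\LL_0\in\Def_\LL(R_0)$, it induces an equivalence $V(\LL_0)\simeq V(\C(\LL_0))$.
\end{Proposition}

\begin{proof}
The fundamental groups of $\Def_\DD(R)$ are killed by a power of $p$. For $R=S_j$ this follows from Lemma~\ref{patch}(2). For Artin rings it follows by induction on the length, since the fundamental groups of the spaces $V$ are $k$-vector spaces. The lifted functors $\tilde\Phi_i^m$ and $(\tilde\Phi'_i)^m$ reduce to the identity, so they have finite order. By Construction~\ref{glue}, $\C(\tilde\LL)$ commutes with base change, and in particular it is a deformation of $\C$.

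By Lemma~\ref{patch}(2), $\Def_\LL(S_1)$ and $\Def_\C(S_1)$ map by monomorphisms to $\Omega^2\Def_\LL(S_3)$ and $\Omega^2\Def_\C(S_3)$. The map between these double loop spaces takes an automorphism of the identity of $\LL\otimes S_3$ to the induced automorphism of the identity of $\C\otimes S_3$. It is therefore $\Omega^\infty(\zeta[3])$, which is an equivalence. Hence $\Def_\LL(S_1)\to\Def_\C(S_1)$ is a monomorphism, and it induces equivalences on all path spaces.
\end{proof}

\section{Proof}\label{proof}

It remains to choose a triple which records the pair $(E,O)$, and to determine the deformations of its double.

\subsection{}
Put $n=d-1\ge3$ and $\D=\Perf(E^n)$, and let $\theta$ be a volume form. On $\Perf(E)$, let $\alpha$ be the spherical twist along $\OO_E$, and let $\beta$ be the tensor product with $\OO_E(0)$. They are conjugate under the Fourier transform, so both extend to every deformation of $E$. By \cite{Mu} and \cite[Section 3]{ST},
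\[
\alpha\beta\alpha\simeq\beta\alpha\beta,\qquad(\alpha\beta)^6\simeq[2].
\]
Let $\alpha_i,\beta_i$ be the corresponding autoequivalences of $\D$ acting on the $i$th factor. For $\lambda\in O$, let $\tau_\lambda$ be the pullback along
\[
(z_1,z_2,z_3,\dots,z_n)\mapsto(z_1,z_2+\lambda z_1,z_3,\dots,z_n).
\]

Among isomorphism classes of autoequivalences, let $G_0$ be the group generated by $\alpha_1$, $\beta_1$ and the even permutations of the factors. Let $G$ be generated by $G_0$ and all $\tau_\lambda$. Every element of $G$ preserves $\theta$. Choose four generators of $G_0$ and three elements $\lambda_1,\lambda_2,\lambda_3$ generating the ring $O$. This is possible because the alternating group has two generators and $O$ has rank at most four.

\begin{Lemma}\label{relation}
There are $u_j,v_j\in G$ with $\prod_{j=1}^{34}[u_j,v_j]=[138]$, such that the $u_j$ include the four generators of $G_0$ and $\tau_{\lambda_1},\tau_{\lambda_2},\tau_{\lambda_3}$.
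\end{Lemma}

\begin{proof}
In the braid group on $\alpha,\beta$, the element $(\alpha\beta)^3$ is central, and
\[
(\alpha\beta)^3\beta^{-6}=uv^{-1}u^{-1}v\qquad\text{for }u=\alpha\beta^{-1},\ v=\beta\alpha\beta^{-2}.
\]
By Culler \cite{Cu}, the $\ell$th power of a commutator is a product of $\lfloor\ell/2\rfloor+1$ commutators. Take $\ell=46$, and let the braid group act diagonally on the first three factors. We find that $[138]\circ(\beta_1\beta_2\beta_3)^{-276}$ is a product of $24$ commutators in $G$.

Let $N_i$ be the pullback of $\OO_E(0)$ from the $i$th factor, and put $M=\tau_1N_2\otimes N_1^{-1}\otimes N_2^{-1}$. Tensoring with $M$ belongs to $G$. The theorem of the cube gives $\tau_1M\cong M\otimes N_1^2$. Hence $\beta_1^{276}$ is the commutator of $\tau_1$ and tensoring with $M^{138}$. By conjugation, $\beta_2^{276}$ and $\beta_3^{276}$ are also commutators. So $[138]$ is a product of $27$ commutators. Append $[u,1]$ for each of the seven prescribed elements $u$.
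\end{proof}

\begin{Lemma}\label{induce}
For $m=69$ there is a triple on $\D^m$ as in Section~\ref{double} such that, up to even shifts, the monodromy group of its double lies in $G$ and contains $G_0$ and the three $\tau_{\lambda_j}$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be generated by $\gamma_0,\gamma_1,\gamma_2$ and a central element $c$, subject to $\gamma_0\gamma_1\gamma_2=c$. Let $K$ be the kernel of the map $\Pi\to\ZZ/m$ which sends the $\gamma_i$ to $1,1,-2$. These three residues are units. So $K/\langle c\rangle$ is the fundamental group of a covering of the pair of pants with three boundary circles and Euler characteristic $-69$. Its genus is $34$.

It follows that $K$ is presented by the central element $c$, elements $U_j,V_j$, and conjugates $C_i$ of $\gamma_i^m$, with one relation
\[
\prod_{j=1}^{34}[U_j,V_j]\cdot C_0C_1C_2=c^e.
\]
The homomorphism $\Pi\to\ZZ$ with $\gamma_i\mapsto1$ and $c\mapsto3$ shows that $e=69$. By Lemma~\ref{relation} there is a homomorphism $K\to G$ with
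\[
U_j\mapsto u_j,\qquad V_j\mapsto v_j,\qquad C_i\mapsto\id,\qquad c\mapsto[2].
\]
Induce it to a homomorphism from $\Pi$ to the group of isomorphism classes of autoequivalences of $\D^m$, and let $\Phi_i$ represent the image of $\gamma_i$. Then $\Phi_0\Phi_1\Phi_2\simeq[2]$, and $\Phi_i$ permutes the factors transitively. Since $\Pi=K\langle\gamma_i\rangle$, all conjugates of $\gamma_i^m$ are conjugate in $K$ to $C_i$. Thus $\Phi_i^m\simeq\id$. All components of $\Phi_i$ and of $r_i$ lie in $G$, and the monodromy group contains the image of $K$.
\end{proof}

From now on $\LL$ is this double and $\C=\C(\LL)$. The surface $\Sigma$ has genus $70$.

\subsection{}
We need two facts about $\D$.

\begin{Lemma}\label{abelian}
\begin{enumerate}
\item The $G_0$-module $HH^1(\D)$ has dimension $2n$, and its invariants and coinvariants vanish. The space $HH^2(\D)^{G_0}$ is contained in the diagonal copy of $H^1(E,T_E)$.
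\item Let $\tilde E,\tilde E'$ be deformations of $E$ over an Artin ring. Suppose that an equivalence $\Psi:\Perf(\tilde E^n)\to\Perf(\tilde E'^n)$ reduces to the one induced by a group automorphism $\sigma$ of $E^n$. Then $\sigma$ lifts to an isomorphism of abelian schemes. Up to a translation and a line bundle in $\mathrm{Pic}^0$, this isomorphism induces $\Psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $U=HH^1(\Perf(E))=\mathrm{Lie}(E\times\hat E)$. The functors $\alpha,\beta$ act on $U\cong k^2$ by the two elementary matrices, so $U$ has no invariants and no coinvariants. The K\"unneth formula gives
\[
HH^1(\D)=U^{\oplus n},\qquad HH^2(\D)=H^1(E,T_E)^{\oplus n}\oplus\bigoplus_{i<j}U\otimes U.
\]
The claim follows because $G_0$ contains all $\alpha_i,\beta_i$ and permutes the factors transitively.

(2) The kernel of $\Psi$ is a flat deformation of the structure sheaf of a graph. Its direct image on either factor is a line bundle. So it is a line bundle on the graph of an isomorphism of schemes. After a translation this isomorphism preserves the origins, and then it is a homomorphism.
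\end{proof}

Let $\Def_{E,O}$ be the functor pro-represented by $R_{E,O}$.

\begin{Proposition}\label{step}
Let $R\to R_0$ be a small extension. Suppose that $\LL_0\in\Def_\LL(R_0)$ has stalk $\D_0=\Perf(E_0^n)$, where $E_0\in\Def_{E,O}(R_0)$.
\begin{enumerate}
\item Every point of $V(\LL_0)$ is a lift of $\LL_0$ to $R$. Its stalk is $\Perf(\tilde E^n)$ for a lift $\tilde E\in\Def_{E,O}(R)$ of $E_0$.
\item Every such $\tilde E$ occurs.
\end{enumerate}
\end{Proposition}

\begin{proof}
The monodromy of $\LL_0$ consists of autoequivalences $\tilde g$ of $\D_0$ lifting elements $g\in G$. It acts on the $HH^2(\D)$-torsor $\pi_0V(\D_0)$ by affine maps. The component of an actual lift of $\D_0$ is fixed by $\tilde g$ exactly when $\tilde g$ extends to that lift.

Each generator of $G$ has an evident lift to $\D_0$. By Lemma~\ref{abelian}(2), $\tilde g$ differs from a word in these lifts by a point of $E_0^n\times\hat E_0^n$. By smoothness, such a point extends over $R$ for any lift $\tilde E$ of the curve $E_0$. Consequently the component of $\Perf(\tilde E^n)$ is fixed by all $\tilde g$ with $g\in G_0$. If $O$ lifts to $\tilde E$, it is fixed by the whole monodromy group.

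The lifts $\tilde E$ of the curve form a torsor under $H^1(E,T_E)$. They map to $\pi_0V(\D_0)$ equivariantly for the diagonal embedding $H^1(E,T_E)\to HH^2(\D)$. By Lemma~\ref{abelian}(1), they account for all the components which are fixed by every $\tilde g$ with $g\in G_0$.

Now take a point of $V(\LL_0)$, that is, a section over $\Sigma$. Its value at the base point lies in a component fixed by the monodromy, so it is an actual lift $\Perf(\tilde E^n)$. Actual lifts form a union of components in each stalk, and $\Sigma$ is connected. Hence the whole section is a lift of $\LL_0$. The three $\tau_{\lambda_j}$ extend to $\Perf(\tilde E^n)$, so the $\lambda_j$ lift to $\tilde E$ by Lemma~\ref{abelian}(2). This proves (1).

Conversely, a lift $\tilde E\in\Def_{E,O}(R)$ determines a fixed component, and thus a fibration over $\Sigma$ with connected fibers. The fibers have fundamental group $HH^1(\D)$. The only obstruction to a section lies in $H^2(\Sigma,HH^1(\D))$. By Poincar\'e duality this is the space of coinvariants, which vanishes by Lemma~\ref{abelian}(1). This proves (2).
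\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{CY} and~\ref{cochains}, $\C$ is a smooth proper Calabi-Yau category of dimension $d$, with $HH^{<0}(\C)=0$ and $HH^0(\C)=k$. The surface $\Sigma$ has a cell structure with $142$ cells, and $\dim HH^*(\D)=4^n$. This gives the bound on $HH_*(\C)$.

We claim that for every Artin ring $R$ the map $\Def_\LL(R)\to\Def_\C(R)$ is an equivalence, and that every stalk has the form $\Perf(\tilde E^n)$ with $\tilde E\in\Def_{E,O}(R)$. We use induction along small extensions $R\to R_0$. By Proposition~\ref{step}(1), the lifts of $\LL_0$ fill all of $V(\LL_0)$ and have stalks of the stated form. By Proposition~\ref{obstruction}, they map onto all of $V(\C(\LL_0))$ by an equivalence. So this last space is the space of lifts of $\C(\LL_0)$, and the claim follows.

The same argument shows that $\Def_\C(R)$ is the fiber of $\Def_\C(R_0)\to\Def_\C(S_1)$ for every small extension. Hence $\Def_\C$ preserves pullbacks along small extensions, and the tangent space of $\pi_0\Def_\C$ is $HH^2(\C)$. Schlessinger's criterion gives a hull.

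The curve $\tilde E$ is determined by the stalk, by Lemma~\ref{abelian}(2). So we have a map $\pi_0\Def_\C\to\Def_{E,O}$, which is smooth by Proposition~\ref{step}(2). Therefore the hull is a power series ring over $R_{E,O}$. The number of variables is the dimension of the kernel of $HH^2(\C)\to HH^2(\D)$. Since $H^0$ and $H^2$ of $\Sigma$ with coefficients in $HH^1(\D)$ vanish, it equals
\[
\dim H^1(\Sigma,HH^1(\D))+\dim H^2(\Sigma,k)=138\cdot2n+1.\qedhere
\]
\end{proof}

\begin{Remark}
In general a Hochschild class may give only a curved deformation of a category. This plays no role here. The proof shows that every class in $HH^2(\C)$ is realized, and that a deformation of $\C$ extends along a small extension exactly when its obstruction class in $HH^3(\C)$ is zero.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Let $E$ be supersingular, and put $\mathfrak{O}=\End(E)\otimes\ZZ_p$. Choose an unramified quadratic subring $\ZZ_{p^2}\subset\mathfrak{O}$, and put
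\[
O=\End(E)\cap(\ZZ_{p^2}+p^{\nu-1}\mathfrak{O}).
\]
By the Serre-Tate theorem we may work with the formal group of $E$. By Gross \cite[Sections 2 and 3]{Gr}, its deformations with $\ZZ_{p^2}$-action are classified by $W$. Moreover, the universal one has endomorphism ring $\ZZ_{p^2}+p^{j-1}\mathfrak{O}$ modulo $p^j$. Hence $R_{E,O}=W/p^\nu$. If $\C$ lifts to a noetherian local ring $(R,\mathfrak{m})$ with residue field $k$, it follows that $p^\nu\in\mathfrak{m}^j$ for all $j$. So $p^\nu=0$ in $R$.

(2) Let $E$ be ordinary and defined over a finite field, and put $O=\ZZ+p^\nu\End(E)$. An endomorphism $(\lambda',\lambda'')\in\End(E)\otimes\ZZ_p=\ZZ_p^2$ lifts to the deformation with Serre-Tate parameter $q$ exactly when $q^{\lambda'}=q^{\lambda''}$ \cite[Theorem 2.1]{Ka}. Hence $R_{E,O}=W[q]/(q^{p^\nu}-1)$. This ring has a $W$-point and is not reduced modulo $p$.

Finally, the Hodge-de Rham spectral sequence of a smooth proper category degenerates if the category lifts to $W/p^2$ and $HH_j=0$ for $|j|\ge p$ \cite{Ma}. Here $HH_j(\C)=0$ for $|j|>4$ by Proposition~\ref{cochains}.
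\end{proof}

\end{document}
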